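# Efficient break dating at the alarm time of any monitoring scheme for ARMA time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monitoring scheme signals that a structural break has occurred, but not when. It is shown for ARMA time series that the data available at the alarm suffice to date the break asymptotically as well as an oracle that knows all parameters and innovation densities and observes the infinite future. One procedure achieves this after every stopping rule, without knowing the rule. With a training sample of size $m$, only $o(m)$ break locations in the entire infinite horizon are exceptional, and only $m^{o(1)}$ if the break has fixed size. The break may affect any of the ARMA parameters and may shrink at any rate slower than $m^{-1/2}$. Fixed breaks may also affect the innovation law. The consequences include asymptotic optimality for all bounded loss functions, time-uniform confidence intervals and, for small breaks, confidence sets that attain an explicit lower bound on the expected size.

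## 1. Introduction

Sequential change-point analysis has two tasks. The first is to raise an alarm soon after a structural break, and the second is to say when the break took place. In the framework of Chu *et al.* [7], where a training sample precedes an open-ended monitoring period, the first task is well understood. Limit distributions of reaction times were found by Aue and Horváth [2] for mean changes and by Aue *et al.* [1] for ARMA time series. Schemes with logarithmic reaction times were given by Yu *et al.* [27] and Bastian and Kutta [4]. Aue and Kirch [3] survey the area.

Much less is known about the second task. Aue *et al.* [1, Section 4.1] single it out as a difficult problem for future work, since few post-break observations are available at the alarm. In addition, the number of these observations depends on the data, and inference has to be conditional on the alarm not being false.

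Srivastava and Wu [24], Ding [9] and Wu [25] treated the problem for the CUSUM procedure in parametric models. Otto and Breitung [17] considered estimation of the relative break date after monitoring. Chen *et al.* [6] obtained confidence intervals after a particular detector for Gaussian vectors. The closest work is that of Saha and Ramdas [21, 22], who constructed confidence sets with finite-sample conditional coverage after general detectors, first for given classes of distributions and then for exchangeable segments. They also proved upper bounds on the size of these sets. The best accuracy attainable at the alarm does not appear to have been determined.

A benchmark comes from retrospective analysis, where the sample size is fixed. For this setting see Hinkley [11], Cobb [8], Yao [26] and Siegmund [23], and Ling [15] for time series. Ibragimov and Has'minskii [12] showed that efficient procedures for problems of this type are based on the normalized likelihood rather than on its maximizer. Ritov [19] obtained efficiency for independent observations with unknown distributions.

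The main result of this paper is that stopping at the alarm costs nothing asymptotically, even if the model has to be estimated. A probability distribution on the possible break dates is computed from the data up to the alarm. It is shown to be asymptotically equal to the normalized likelihood of the complete, doubly infinite series under the true model. This holds for every stopping rule, outside a small set of break locations that depends on the rule. Conditioning on a correct alarm does not alter the limit law. The result seems to be new even for independent observations.

Two facts are combined. First, no stopping rule can react, at more than a few locations, before the post-break information is nearly of logarithmic order. This follows from a change of measure in the spirit of Lai [14]. Second, a smaller amount of information already suffices to reproduce the oracle, simultaneously at all later times. The second fact is the main technical contribution. It rests on a search from long to short windows that cannot be misled by the choice of the stopping time. The kernel estimation of the innovation score follows ideas from adaptive estimation (see Kreiss [13]).

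Section 2 introduces the model and the oracle. Section 3 contains the procedure and the main theorems. Section 4 applies them to the schemes of [1], and Section 5 gives the proofs.

## 2. The model

As in [1], let $(Y_t: t\in\mathbb Z)$ be the causal solution of
$$
\phi_t(B)(Y_t-\mu_t)=\theta_t(B)\varepsilon_t,\qquad \varepsilon_t=\sigma_tz_t. \tag{2.1}
$$
Here $B$ is the backshift operator, $\phi_t$ and $\theta_t$ are polynomials of degrees at most $p$ and $q$ with constant term one, and the $z_t$ are independent. The vector $\xi_t\in\mathbb R^{p+q+2}$ collects $\mu_t$, the coefficients and $\sigma_t$. It lies in the usual open set $\Xi$ of identifiable parameters: $\sigma>0$, the polynomials have no zeros in the closed unit disc and no common zeros, and at least one of them has full degree. The case $p=q=0$ is allowed.

Under $P_j$, the parameter and the density of $z_t$ are $(\xi_0,f_0)$ for $t<j$ and $(\xi_A,f_A)$ for $t\ge j$. Under $P_\infty$ there is no break. The observations are $Y_1,Y_2,\dots$, of which the first $m$ form the training sample. The true break date is $\kappa=m+k^*$, where $k^*=k_m^*\ge1$ is an arbitrary sequence. All limits are taken as $m\to\infty$.

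**Assumption 2.1.** The densities $f_0$ and $f_A$ are positive, with mean zero, variance one and a finite absolute moment of some order $\nu>4$. Their logarithms $\ell_0$ and $\ell_A$ are locally absolutely continuous, and $|\ell_0'(x)|+|\ell_A'(x)|\le C(1+|x|)$.

This covers normal, Laplace and logistic innovations, finite normal mixtures, and $t$-distributions with more than four degrees of freedom.

**Assumption 2.2.** The pair $(\xi_0,f_0)$ does not depend on $m$, and one of the following holds.

(i) *Fixed break.* The pair $(\xi_A,f_A)\ne(\xi_0,f_0)$ does not depend on $m$. In this case put $\delta=1$.

(ii) *Small break.* Here $f_A=f_0$, and $\delta=|\xi_A-\xi_0|$ satisfies $\delta\to0$ and $m\delta^2\to\infty$.

Both assumptions are in force throughout, and $S=m\delta^2$. The statistician knows neither the parameters, nor the densities, nor which case applies.

A *monitoring scheme* is any stopping time $T=T_m$ with values in $\{m+1,m+2,\dots,\infty\}$. It may be randomized and may depend on the true model. The event of a correct alarm is
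$$
\mathcal A=\{\kappa\le T<\infty\}.
$$

To define the oracle, fix $j\in\mathbb Z$ and $\zeta=(\xi,\xi')\in\Xi^2$. Solve (2.1) for $\varepsilon_t$, using the parameter $\xi$ before time $j$ and $\xi'$ from then on, and write the solution as $Y_t-y_t(j,\zeta)$. Thus $y_t(j,\zeta)$ is the one-step predictor. Let $s_t(j,\zeta)$ be the scale parameter in use at time $t$, and put
$$
z_t(j,\zeta)=\frac{Y_t-y_t(j,\zeta)}{s_t(j,\zeta)}.
$$
If $\xi'=\xi$, write $y_t(\xi)$ and $z_t(\xi)$. With $\zeta^*=(\xi_0,\xi_A)$, the conditional log-density of $Y_t$ under $P_j$ is
$$
L_t(j)=\ell_\iota\big(z_t(j,\zeta^*)\big)-\log s_t(j,\zeta^*), \tag{2.2}
$$
where $\iota=0$ for $t<j$ and $\iota=A$ for $t\ge j$. The *oracle distribution* is
$$
\Pi(j)=\frac{Z_j}{\sum_{i\in\mathbb Z}Z_i},\qquad Z_j=\exp\sum_{t\in\mathbb Z}\big(L_t(j)-L_t(\kappa)\big).
$$
It is shown in Section 5 that the series converge and that $Z_j=dP_j/dP_\kappa$. The reference date $\kappa$ cancels in $\Pi$. Hence $\Pi$ is the flat-prior posterior of an observer who knows the model and sees the whole series. The $P_\kappa$-law of $\Pi(\kappa+\cdot)$ does not depend on $\kappa$.

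## 3. The dating procedure and its large-sample properties

### 3.1. The procedure

Choose $\chi\in(2/\nu,1/2)$ and a sequence $a=a_m$ with
$$
a\to\infty,\qquad a^2=o(\log\log S). \tag{3.1}
$$
For example, $a=(\log\log m)^{1/3}$ serves for all fixed breaks and for all small breaks with $\delta\ge m^{-1/2+\epsilon}$ for some $\epsilon>0$. Slower choices cover smaller breaks.

Let $N=\lfloor m/2\rfloor$, and let $H(x)=e^{-x}(1+e^{-x})^{-2}$ be the logistic density. In all statistics, the unobserved $Y_t$, $t\le0$, are set to zero. Put
$$
X_t^{(1)}=(Y_t,Y_t^2,Y_tY_{t-1},\dots,Y_tY_{t-p-q}),
$$
and let $\Gamma(\xi)$ be the stationary mean of this vector under the parameter $\xi$. By Lemma 5.1 below, $\Gamma$ has a smooth inverse. The *moment estimator* from a stretch of data is $\Gamma^{-1}$ applied to the average of $X_t^{(1)}$ over the stretch. Let $\hat\xi_0$ be the moment estimator from $1\le t\le N$, and define
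$$
X_t=\big(X_t^{(1)},\,H(\cdot-z_t(\hat\xi_0))\big)\in\mathbb R^{p+q+2}\times L^2(\mathbb R).
$$
The norm of this Hilbert space is written $|\cdot|$. With $\bar X$ the average of $X_1,\dots,X_N$, let
$$
U_n(l)=\sum_{t=n-l+1}^n(X_t-\bar X),\qquad G(l)=\sqrt l\,\log^\chi\Big(e+\frac ml\Big)+\frac l{\sqrt m}.
$$
Given $Y_1,\dots,Y_n$, proceed in three steps.

**Step 1: pilot estimator.** Let $l_0$ be the *largest* power of two $l\le n$ with $|U_n(l)|\ge aG(l)$. Starting from $l=l_0$, halve $l$ as long as $l>1$ and $|U_n(l/2)|\ge\frac34|U_n(l)|$. Call the final value $l_1$, and put $b=|U_n(l_1)|/(2l_1)$. Let $\tilde D$ maximize
$$
|U_n(l)|-bl\qquad\text{over the integers } l_1/4\le l\le\min(4l_1,n),
$$
and set $\tilde\kappa=n-\tilde D+1$.

**Step 2: model estimation.** Let $\hat\xi_A$ be the moment estimator from $\tilde\kappa\le t\le n$, and put $\hat\zeta=(\hat\xi_0,\hat\xi_A)$. Let $\hat F_0$ be the empirical distribution function of $z_t(\hat\xi_0)$, $1\le t\le N$, and $\hat F_A$ that of $z_t(\hat\xi_A)$, $\tilde\kappa\le t\le n$. Put
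$$
\hat f_\iota(x)=\int aH(a(x-z))\,d\hat F_\iota(z),\qquad \iota\in\{0,A\}.
$$
If $\int|\hat F_A-\hat F_0|\,dx>1/a$, set $\hat\ell_\iota=\log\hat f_\iota$. Otherwise set $\hat\ell_0=\hat\ell_A=\hat\ell$, where, with $g=\hat f_0'/\hat f_0$,
$$
\hat\ell(x)=\log\hat f_0(x)-\hat c_1x-\tfrac12\hat c_2x^2,\qquad(\hat c_1,\hat c_2)=\int\big(g(x),\,1+xg(x)\big)\,d\hat F_0(x).
$$

**Step 3: normalized likelihood.** Define $\hat L_t(j)$ by inserting $\hat\zeta$, $\hat\ell_0$ and $\hat\ell_A$ in (2.2). Let $\hat\Pi_n$ be the probability distribution on
$$
\mathcal W=\{j: N<j\le n,\ |j-\tilde\kappa|\le a/b^2\}
$$
with weights proportional to $\exp\sum_{t=1}^n\hat L_t(j)$. Its mean $\hat\kappa_n$ is the break date estimator.

The procedure *reports* at time $n$ if $l_0$ exists and all these quantities are defined. It makes no use of the monitoring scheme.

### 3.2. Equivalence with the oracle

Put $\langle j\rangle=1+\delta^2|j-\kappa|$. Distributions on $\mathbb Z$ are compared through
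$$
\|\Pi_1-\Pi_2\|_*=\delta^{-2}\sup_j\,\langle j\rangle^3\,|\Pi_1(j)-\Pi_2(j)|.
$$
Up to a constant, this distance dominates the total variation distance, as well as $\delta^2$ times the distance between the means. Set $\|\hat\Pi_n-\Pi\|_*=\infty$ if there is no report. Fix $\vartheta\in(2\chi,1)$ and let
$$
d=\lceil\delta^{-2}\log^\vartheta S\rceil .
$$

**Theorem 3.1.** *For every sequence $\kappa>m$, the following hold under $P_\kappa$.*

(a) $\sup_{n\ge\kappa+d}\|\hat\Pi_n-\Pi\|_*\to0$ *in probability.*

(b) *In case* (i), *the supremum may be extended to all $n\ge\kappa$ at which the procedure reports.*

Call a sequence of break dates *regular* for $T$ if $P_\kappa(|T-\kappa|\le d)\to0$. For conditional statements, the scheme is required to be consistent and to survive until the break with non-vanishing probability:
$$
P_\kappa(T<\infty)\to1,\qquad\liminf P_\infty(T\ge\kappa)>0. \tag{3.2}
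$$
The second requirement holds for every scheme of asymptotic level less than one. The next theorem is the main result.

**Theorem 3.2.** *Let $T$ be any monitoring scheme.*

(a) *There are sets $\mathcal E_m\subset\mathbb Z$ with*
$$
|\mathcal E_m|\le(2d+1)\exp\big(\log^{(1+\vartheta)/2}S\big)=\delta^{-2}S^{o(1)}=o(m)
$$
*such that every sequence $\kappa>m$ with $\kappa\notin\mathcal E_m$ is regular.*

(b) *If $\kappa$ is regular, then $P_\kappa\big(\mathcal A,\ \|\hat\Pi_T-\Pi\|_*>\epsilon\big)\to0$ for every $\epsilon>0$.*

(c) *If in addition* (3.2) *holds, then the conditional law of $\hat\Pi_T$ given $\mathcal A$ and the unconditional law of $\Pi$ can be coupled so that the $\|\cdot\|_*$-distance tends to zero in probability.*

Three comments follow. First, part (c) shows that the scheme leaves no trace in the limit. Neither its speed nor its false alarm probability matters. In case (i), the conditional law of $\hat\kappa_T-\kappa$ converges to the law of $\sum_j(j-\kappa)\Pi(j)$, which does not depend on $m$.

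Second, $\mathcal E_m$ counts exceptions over the whole infinite horizon. Its size cannot be reduced by more than the factor $S^{o(1)}$. Indeed, a scheme may stop at a preassigned time with fixed positive probability, and then none of the $\delta^{-2}$ preceding dates is regular. For these dates the post-break data carry only bounded information.

Third, the direction of the search in Step 1 is essential to the proof. A stopping rule can wait for a large fluctuation among the most recent observations. The search from long to short windows halts at the scale of the true delay and never examines such a fluctuation on its own scale.

### 3.3. Optimality and confidence sets

Let $\mathcal K=\mathcal K_m$ be a finite set of at least $m$ consecutive integers larger than $m$. Under $\bar P$, with expectation $\bar E$, the date $\kappa$ is uniform on $\mathcal K$ and the data follow $P_\kappa$. An *oracle rule* is a decision rule that may use the entire series $(Y_t:t\in\mathbb Z)$, the scheme $T$, the set $\mathcal K$ and the true $(\xi_0,f_0,\xi_A,f_A)$.

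**Theorem 3.3.** *Let $T$ be any monitoring scheme, and let $\mathcal L_m(u,j)\in[0,1]$ be the loss of the decision $u$ when the break date is $j$. Let $\hat u$ be a measurable minimizer of $\sum_j\mathcal L_m(u,j)\hat\Pi_T(j)$, chosen arbitrarily if there is no report. Then*
$$
\bar E[\mathcal L_m(\hat u,\kappa);\mathcal A]\le\inf_u\bar E[\mathcal L_m(u,\kappa);\mathcal A]+o(1),
$$
*where the infimum is over all oracle rules and the remainder does not depend on the loss.*

For $\beta\in(0,1)$, define the equal-tailed interval
$$
I_n=\Big\{j:\ \sum_{i\le j}\hat\Pi_n(i)>\frac\beta2,\ \ \sum_{i\ge j}\hat\Pi_n(i)>\frac\beta2\Big\}.
$$
If there is no report, put $I_n=\{m+1,\dots,n\}$.

**Theorem 3.4.** (a) *If $\kappa$ is regular for $T$ and* (3.2) *holds, then*
$$
\liminf P_\kappa(\kappa\in I_T\mid\mathcal A)\ge1-\beta,
$$
*and $\delta^2|I_T|$ is bounded in conditional probability.*

(b) *In case* (i), *for every sequence $\kappa>m$,*
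$$
\liminf P_\kappa(\kappa\in I_n\text{ for all }n\ge\kappa)\ge1-\beta.
$$

Part (b) has no exceptional dates. It shows that the intervals need not be widened to be valid at all times simultaneously.

For small breaks the optimum is explicit. Write $f=f_0$, $\ell=\ell_0$ and $\boldsymbol\delta=\xi_A-\xi_0$, and put
$$
\psi(x)=\big(\ell'(x),\,1+x\ell'(x)\big)^\top,\qquad\mathcal I=\int\psi\psi^\top f,\qquad Q_t(\xi)=\frac1\sigma\big(\nabla_\xi y_t(\xi),\,\nabla_\xi\sigma\big).
$$
The Fisher information matrix of the ARMA model is $\mathcal J=E_\infty[Q_0(\xi_0)\,\mathcal I\,Q_0(\xi_0)^\top]$. Let $J=\boldsymbol\delta^\top\mathcal J\boldsymbol\delta$. To estimate $J$, form $\hat\psi$ from $\hat\ell$ as $\psi$ is formed from $\ell$, and set
$$
\hat J=\frac1N\sum_{t=1}^N(\hat\xi_A-\hat\xi_0)^\top Q_t(\hat\xi_0)\Big(\int\hat\psi\hat\psi^\top d\hat F_0\Big)Q_t(\hat\xi_0)^\top(\hat\xi_A-\hat\xi_0).
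$$
Let $W$ be a two-sided standard Brownian motion, and let $\pi$ be the random density proportional to $\exp(W(x)-|x|/2)$. With $K_0$ and $K_1$ the modified Bessel functions of the second kind, let $c_\beta$ be the unique solution of
$$
ce^{-c}K_1(c)=1-\beta .
$$
Define
$$
\mathcal C_T=\{j:\hat\Pi_T(j)>c_\beta\hat J/4\},\qquad\operatorname{size}(\mathcal C)=\min(J|\mathcal C|,\,4/c_\beta).
$$
The truncation only strengthens the lower bound below. It is asymptotically inactive for $\mathcal C_T$, because $\hat J|\mathcal C_T|\le4/c_\beta$.

**Theorem 3.5.** *Consider case* (ii). *If $\kappa$ is regular for $T$ and* (3.2) *holds, then:*

(a) *Conditionally on $\mathcal A$, $\hat J/J\to1$ in probability and $J(\hat\kappa_T-\kappa)\to\int x\pi(x)\,dx$ in distribution.*

(b) $P_\kappa(\kappa\in\mathcal C_T\mid\mathcal A)\to1-\beta$ *and* $E_\kappa[\operatorname{size}(\mathcal C_T)\mid\mathcal A]\to4e^{-c_\beta}K_0(c_\beta)$.

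*If* (3.2) *holds for all sequences $\kappa\in\mathcal K$, then:*

(c) *Every set-valued oracle rule $\mathcal C$ with $\liminf\bar P(\kappa\in\mathcal C\mid\mathcal A)\ge1-\beta$ satisfies*
$$
\liminf\bar E[\operatorname{size}(\mathcal C)\mid\mathcal A]\ge4e^{-c_\beta}K_0(c_\beta).
$$

The limit in (a) is the efficient limit of [12]. Its variance is $16\sum_{k\ge1}k^{-3}\approx19.23$, against $26$ for the maximizer of $\pi$ (see Rubin and Song [20]). The use of level sets to minimize expected size goes back to Pratt [18]. For $\beta=0.05$ one finds $c_\beta\approx0.0472$, so the smallest possible expected size of a 95% confidence set is about $12.10/J$.

All these statements are asymptotic. They complement the finite-sample coverage guarantees of [21, 22] and do not imply them. The tuning in (3.1) was chosen for the proofs, and its finite-sample performance is not studied here.

## 4. Applications

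### 4.1. CUSUM and Page's CUSUM procedures

Let $\hat\varepsilon_t$ be the ARMA residuals computed from a $\sqrt m$-consistent training sample estimator. The four schemes of [1] are based on
$$
\hat D(m,k)=\sum_{t=m+1}^{m+k}\hat\varepsilon_t^{\,i}-\frac km\sum_{t=1}^m\hat\varepsilon_t^{\,i},\qquad i=1,2.
$$
They stop at the first time $T=m+k$ at which $|\hat D(m,k)|$, or Page's version $\max_{k'\le k}|\hat D(m,k)-\hat D(m,k')|$, reaches a multiple of
$$
g_\gamma(m,k)=\sqrt m\Big(1+\frac km\Big)\Big(\frac k{m+k}\Big)^\gamma,\qquad0\le\gamma<\tfrac12.
$$
The multiplier converges in probability to a positive constant.

**Proposition 4.1.** *For these four schemes, every sequence of break dates with $k^*=o(m)$ is regular.*

This range contains all break locations considered in [1]. For these locations, Theorems 3.2(b, c), 3.4(a) and 3.5(a, b) therefore apply without exception whenever the scheme is consistent. Later breaks are covered by Theorem 3.2(a).

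### 4.2. Laplace innovations

The simulations for the EEG data in [1] use Laplace innovations, for which $\mathcal I=\operatorname{diag}(2,1)$. The customary retrospective 95% interval is centered at the least squares or Gaussian quasi-likelihood estimator. It uses the quantiles $\pm11.03$ of the maximizer of $\pi$ (see [26]).

For a small mean break, let $\Delta^\mu=(\mu_A-\mu_0)\phi_0(1)/\theta_0(1)$ be the drift term of [1]. Then $J=2(\Delta^\mu/\sigma_0)^2$. In units of $(\sigma_0/\Delta^\mu)^2$, the set $\mathcal C_T$ has asymptotic expected size $6.05$, while the customary interval has length $22.1$.

For a small scale break, $J=(\sigma_A/\sigma_0-1)^2$. Gaussian quasi-likelihood has the effective information $4J/\operatorname{Var}(z_t^2)=4J/5$. The two sizes are thus $12.1/J$ and $27.6/J$. In both cases, the set computed at the alarm is on average less than half as large as the customary interval computed with unlimited post-break data.

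## 5. Proofs

### 5.1. Preliminaries

Unless stated otherwise, $P=P_\kappa$, $m$ is large and $r=\nu/2>2$. The symbol $\|\cdot\|_r$ denotes the $L^r(P)$-norm, and "whp" means with probability tending to one. Constants $C,c>0$ do not depend on $m$. Neither they nor the $O_P$ and $o_P$ terms depend on the running indices $n,j,t,l,x$.

Let $(z_t^0,z_t^A)$ be independent, identically distributed pairs with marginal densities $f_0$ and $f_A$, where $z_t^A=z_t^0$ if $f_A=f_0$. Take $z_t=z_t^0$ for $t<\kappa$ and $z_t=z_t^A$ otherwise. Let $\mathcal F_t$ be generated by the pairs up to time $t$ and by the randomization of the scheme. Let $Y^0$ and $Y^A$ be the stationary ARMA processes with parameters $\xi_0$ and $\xi_A$ driven by $z^0$ and $z^A$. For $\rho\in(0,1)$ and $i\ne j$, put
$$
M_t=1+\sum_{k\ge0}\rho^k\big(|z_{t-k}^0|+|z^A_{t-k}|\big),\qquad\omega_t(i,j)=1\{t\ge i\wedge j\}\,\rho^{(t-i\vee j)_+},
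$$
and let $\omega_t(i,i)=0$. The sequence $(M_t)$ is stationary with $\|M_0\|_\nu<\infty$ and $M_{t-1}\le M_t/\rho$. Also, $\sum_t\omega_t(i,j)\le C|i-j|$.

**Lemma 5.1.** (a) *The map $\Gamma$ is a diffeomorphism of $\Xi$ onto an open set, and $\mathcal J$ is positive definite.*

(b) *Let $\rho$ be close enough to one, let $\zeta=(\xi,\xi')$ range over a ball of small fixed radius about $\zeta^*$, and let $\partial$ be any derivative in $\zeta$ of order $0$, $1$ or $2$. Then*
$$
\begin{gathered}
|Y_t|\le CM_t,\qquad|\partial y_t(j,\zeta)|\le CM_{t-1},\\
|\partial y_t(j,\zeta)-\partial y_t(\xi')|\le C\rho^{t-j}M_{t-1}\quad(t\ge j).
\end{gathered}\tag{5.1}
$$
*Setting the $Y_t$, $t\le0$, to zero preserves these bounds and changes $\partial y_t(j,\zeta)$ by at most $C\rho^tM_t$. For $t\ge\kappa$, replacing $Y$ by $Y^A$ changes $Y_t$ and $y_t(j,\zeta)$ by at most $C\rho^{t-\kappa}M_t$. In case* (ii), *replacing $Y$ by $Y^0$ changes $\nabla y_t(\xi_0)$ by at most $C\delta M_{t-1}$.*

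*Proof.* (a) The vector $\Gamma(\xi)$ determines $\mu$ and the autocovariances up to lag $p+q$. The difference of two ARMA$(p,q)$ spectral densities is a real trigonometric polynomial $R$ of degree at most $p+q$, divided by a positive function. If those autocovariances agree, this difference is orthogonal to $R$, so $R=0$. Since the spectral density determines $(\phi,\theta,\sigma)$ on $\Xi$, the map $\Gamma$ is injective.

Let dots denote a directional derivative with $\dot\Gamma=0$. The same argument shows that $\dot\mu=0$ and that the derivative of the spectral density vanishes. Thus $\dot\sigma/\sigma+\operatorname{Re}(\dot\theta/\theta-\dot\phi/\phi)=0$ on the unit circle. The function in parentheses is analytic on the closed disc and vanishes at zero. Hence $\dot\sigma=0$ and $\dot\theta/\theta=\dot\phi/\phi$. By coprimality this quotient is a polynomial. It is constant by the degree condition, and therefore zero. So the differential of $\Gamma$ is invertible.

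If $\alpha^\top\psi=0$ almost everywhere, then $(\alpha_1+\alpha_2x)f(x)$ is constant and integrable, so $\alpha=0$. Thus $\mathcal I$ is positive definite. If $Q_0(\xi_0)^\top\dot\xi=0$ almost surely, then $\dot\sigma=0$ and
$$
(\dot\phi/\phi-\dot\theta/\theta)(B)\varepsilon_0=\dot\mu\,\phi(1)/\theta(1).
$$
Both sides must vanish, and $\dot\xi=0$ follows as before.

(b) The variable $Y_t$ is affine in the innovations, and $y_t(j,\zeta)$ is affine in the past observations. The coefficients at lag $k$ are built from products of powers of two companion matrices, of total degree $k+O(1)$. The spectral radii of these matrices are bounded away from one. For $\rho$ close to one, the coefficients, their derivatives in the parameters, and their convolutions are therefore $O(\rho^{2k})$. This gives the first two bounds in (5.1). The mean value theorem gives the last assertion of the lemma.

The difference $y_t(j,\zeta)-y_t(\xi')$ has zero coefficients at the observations $Y_s$, $s\ge j$. Its constant term solves a homogeneous recursion from time $j+p+q$ on, and so decays geometrically. The third bound follows because $\rho^{2k}\le\rho^{t-j}\rho^k$ for $k\ge t-j$. The two remaining differences involve only variables dated up to $0$ or before $\kappa$, and are bounded in the same way. $\square$

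Since $y_t(j,\zeta)=y_t(\xi)$ for $t<j$, it follows that
$$
|\partial y_t(i,\zeta)-\partial y_t(j,\zeta)|+|\partial s_t(i,\zeta)-\partial s_t(j,\zeta)|\le C\omega_t(i,j)M_{t-1}. \tag{5.2}
$$
The undifferentiated differences in (5.1) and (5.2) vanish if $\xi=\xi'$. By the mean value theorem, their bounds therefore hold at $\zeta^*$ with an additional factor $\delta$.

**Lemma 5.2.** (a) *Let $r>2$ be arbitrary. Let $V_j$ be Hilbert space valued variables, indexed by an integer interval containing $0$, with $V_0=0$ and $\|V_i-V_j\|_r\le A|i-j|^{1/2}$. Then, for every sequence $x_0=x_{0,m}>0$,*
$$
|V_j|=O_P(A)\,G(|j|),\qquad|V_j|=O_P(A)\big(\sqrt{x_0}+|j|/\sqrt{x_0}\big)\qquad(j\ne0).
$$
*The tightness is uniform in the choice of $x_0$.*

(b) *If $(\eta_t)$ is stationary and non-negative, possibly depending on $m$, then*
$$
\sum_t\omega_t(j,\kappa)^{1/2}\eta_t=O_P(E\eta_0)\,|j-\kappa|.
$$

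(c) *Let $\tilde M_j=\sum_{t\ge j}\rho^{t-j}M_t^2$. For every $\epsilon>0$, $\tilde M_j\le\epsilon|j-\kappa|+O_P(1)$.*

*Proof.* (a) This is dyadic chaining (compare Móricz [16]). The largest increment over the dyadic blocks of length $2^i$ in $[0,2^k]$ has $L^r$-norm at most $2^{(k-i)/r}A2^{i/2}$. Summing over $i\le k$, and arguing likewise for negative indices, gives $\|\max_{|j|\le2^k}|V_j|\|_r\le CA2^{k/2}$. For nondecreasing $\varphi$, it follows that
$$
E\sup_{j\ne0}\frac{|V_j|^r}{\varphi(|j|)^r}\le CA^r\sum_{k\ge0}\Big(\frac{2^{k/2}}{\varphi(2^k)}\Big)^r.
$$
The sum is bounded for $\varphi(x)=\sqrt{x_0}+x/\sqrt{x_0}$. It is bounded for the increasing function $\varphi=G$ provided $\chi r>1$. The first estimate is asserted, and used, only under this proviso, which holds for $r=\nu/2$.

(b) The sum is at most $C\sum_{|t-\kappa|\le|j-\kappa|}\tilde\eta_t$, where $\tilde\eta_t=\sum_{k\ge0}\rho^{k/2}\eta_{t+k}$. Apply the maximal ergodic inequality in both time directions.

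(c) The sequence $(\tilde M_j)$ is stationary and integrable, so the Borel–Cantelli lemma applies. $\square$

### 5.2. Proofs of the results in Section 3.2

Let $D=n-\kappa+1$ be the number of post-break observations at time $n$. Call $n\ge\kappa$ *good* if $l_0$ exists and $l_0>D/2$. Let $F_\iota$ be the distribution function of $f_\iota$, and put $\varrho=\log^{-\chi}S$. By (3.1),
$$
a^3e^{3a^2}\varrho\to0. \tag{5.3}
$$

**Lemma 5.3.** (a) *Whp all $n\ge\kappa+d$ are good. In case* (i), *whp all $n\ge\kappa$ for which $l_0$ exists are good.*

(b) *Whp, for all good $n$, the procedure reports, $D\delta^2\ge\varrho^{-2}$ and $c\delta\le b\le C\delta$. Uniformly over good $n$,*
$$
\tilde\kappa-\kappa=O_P(\delta^{-2}),\qquad|\hat\zeta-\zeta^*|=O_P(\delta\varrho),\qquad\int|\hat F_A-F_A|\,dx=O_P(\varrho).
$$
*Moreover, $\int(1+|x|)|\hat F_0-F_0|\,dx=O_P(m^{-1/2})$.*

*Proof.* *Signal and noise.* Define $X_t^0$ and $X_t^A$ like $X_t$, but from the stationary processes $Y^0$ and $Y^A$ and with $\xi_0$ in place of $\hat\xi_0$. Let $\Delta=EX_0^A-EX_0^0$. Then
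$$
c\delta\le|\Delta|\le C\delta.
$$
If $\xi_A\ne\xi_0$, this follows from Lemma 5.1 and the Lipschitz continuity of $z\mapsto H(\cdot-z)$ in $L^2(\mathbb R)$. If $\xi_A=\xi_0$, the second component of $\Delta$ is $H*(f_A-f_0)$. This is non-zero because the Fourier transform of $H$ has no zeros.

Replacing the pair of innovations at time $t-k$ by an independent copy changes $X_t^\iota$ by $O(\rho^k)$ in $L^r$. Hence $E[X_t^\iota\mid\mathcal F_{t-k}]-E[X_t^\iota\mid\mathcal F_{t-k-1}]$ has $L^r$-norm $O(\rho^k)$. Burkholder's inequality, applied for each $k$, shows that a centered sum of $l$ consecutive $X_t^\iota$ has $L^r$-norm at most $C\sqrt l$.

By Lemma 5.1, the effects of the initial values and of the transition at $\kappa$ have summable $L^r$-norms. Consequently $\hat\xi_0-\xi_0=O_P(m^{-1/2})$. Using $\hat\xi_0$ for $\xi_0$ then changes $X_t$ by $O_P(m^{-1/2})M_t$, and $\bar X-EX_0^0=O_P(m^{-1/2})$.

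Define $\Sigma(t)$, $t\ge0$, by $\Sigma(\kappa-1)=0$ and $\Sigma(t)-\Sigma(t-1)=X_t-\bar X-\Delta1\{t\ge\kappa\}$. Let $\Sigma^*(x)=\max_{|t-\kappa+1|\le x}|\Sigma(t)|$. Then
$$
U_n(l)=(l\wedge D)\Delta+\Sigma(n)-\Sigma(n-l). \tag{5.4}
$$
Lemma 5.2(a, b) gives, for $x\ge1$ and any $x_0\le m$,
$$
\Sigma^*(x)=O_P(1)\,G(x),\qquad\Sigma^*(x)=O_P(1)\big(\sqrt{x_0}+x/\sqrt{x_0}\big). \tag{5.5}
$$
The function $G$ is increasing and $G(x)/x$ is decreasing. For $l\ge D/8$, the last two terms of (5.4) therefore contribute at most $2\Sigma^*(8l)=O_P(1)G(l)$. This bound holds for all $n$ simultaneously.

*Proof of (a).* Let $n\ge\kappa+d$, and let $l$ be the power of two in $(D/2,D]$. Then
$$
\frac{G(l)}l\le\frac{G(d/2)}{d/2}\le C\delta\big(\log^{\chi-\vartheta/2}S+S^{-1/2}\big)=o(\delta/a).
$$
Hence whp $|U_n(l)|\ge aG(l)$ for all such $n$, and so $l_0>D/2$.

In case (i) it remains to consider $D\le d$, where now $d=\lceil\log^\vartheta m\rceil$. There are $O(d\log d)$ windows of dyadic length $l$ inside $[\kappa,\kappa+d]$. By a union bound, the increments of $\Sigma$ over all of them are
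$$
O_P\big((d\log d)^{1/r}\big)\sqrt l+O_P(d/\sqrt m)=o_P(1)\,G(l).
$$
Here it was used that $\chi>1/r$ and that $G(l)\sim\sqrt l\log^\chi m$ uniformly for $l\le d$. If $l\le D/2$ and $|U_n(l)|\ge aG(l)$, it follows that whp
$$
|U_n(2l)|\ge2(a-1)G(l)-G(2l)\ge aG(2l).
$$
Thus $l$ is not maximal, which excludes $l_0\le D/2$.

*Proof of (b).* Let $n$ be good. The inequality defining $l_0$ gives, whp,
$$
(l_0\wedge D)|\Delta|\ge\tfrac12aG(l_0)\ge\tfrac14aG(D). \tag{5.6}
$$
Therefore $D\delta^2\ge ca^2\log^{2\chi}(e+S/(D\delta^2))$, which forces $D\delta^2\ge\varrho^{-2}$. For $D/8\le l\le4l_0$ one has $G(l)\le4G(l_0)$ and $l\wedge D\ge(l_0\wedge D)/8$. So (5.6) implies
$$
U_n(l)=(l\wedge D)\big(\Delta+O_P(\delta/a)\big),\qquad D/8\le l\le\min(4l_0,n). \tag{5.7}
$$
Thus the halving continues if $l\ge2D$ and stops if $D/2<l\le D$. It follows that $D/2<l_1<2D$ and $|\Delta|/5\le b\le3|\Delta|/5$. In particular, the search range for $\tilde D$ contains $D$, lies in $[D/8,8D]$ and is covered by (5.7).

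By (5.4), $U_n(l)=U_n(D)-(D-l)_+\Delta-\Sigma(n-l)$. For $l\ge D$ this gives
$$
|U_n(l)|\le|U_n(D)|+\Sigma^*(l-D).
$$
For $l<D$, take the inner product with $U_n(l)/|U_n(l)|$. By (5.7), this unit vector has inner product at least $4|\Delta|/5$ with $\Delta$. Hence
$$
|U_n(l)|\le|U_n(D)|-\tfrac45|\Delta|(D-l)+\Sigma^*(D-l).
$$
In both cases the maximizing property of $\tilde D$ shows that $x=|\tilde D-D|$ satisfies $x|\Delta|/5\le\Sigma^*(x)$. Taking for $x_0$ in (5.5) a large multiple of $\delta^{-2}$ gives $\tilde\kappa-\kappa=O_P(\delta^{-2})$.

Next take $x_0=(\delta\varrho)^{-2}\le D$ in (5.5). Then
$$
\Big|\frac{U_n(\tilde D)}{\tilde D}-\Delta\Big|\le\frac{8|\Delta||\tilde D-D|+16\Sigma^*(8D)}D=O_P(\delta\varrho).
$$
Since $m^{-1/2}\le\delta\varrho$, Lemma 5.1(a) shows that $\hat\zeta$ is defined whp and has the stated accuracy. Also $\tilde\kappa\in\mathcal W$ whp, so the procedure reports.

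By Lemma 5.1,
$$
|z_t(\hat\xi_A)-z_t^A|\le C\big(|\hat\xi_A-\xi_A|+\rho^{(t-\kappa)_+}\big)M_t .
$$
By Lemma 5.2(b), the average of this bound over $\tilde\kappa\le t\le n$ is $O_P(\varrho)$. The average dominates the $L^1(dx)$-distance between $\hat F_A$ and the empirical distribution function of the corresponding $z_t^A$. The latter is within $O_P(\varrho)$ of $F_A$. To see this, apply the second estimate of Lemma 5.2(a), with exponent $2\nu/3$ and the same $x_0$, to the partial sums of $1\{z_t^A\le\cdot\}-F_A$ in $L^2((1+x^2)dx)$. The norm of this space dominates the $L^1(dx)$-norm up to a constant.

Finally, $|z_t(\hat\xi_0)-z_t|\le C(|\hat\xi_0-\xi_0|+\rho^t)M_t$ for $1\le t\le N$. Replacing the residuals by the $z_t$ therefore changes the last integral of the lemma by $O_P(m^{-1/2})$. After this replacement, its expectation is at most
$$
N^{-1/2}\int(1+|x|)\sqrt{F_0(1-F_0)}\,dx,
$$
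and the integral is finite because $\nu>4$. $\square$

**Lemma 5.4.** *Whp, for all good $n$, Step 2 uses the common function $\hat\ell$ if and only if $f_A=f_0$, and*
$$
|\hat\ell_\iota'(x)|\le C(1+|x|),\qquad|\hat\ell_\iota''(x)|\le Ca^2.
$$
*In probability and uniformly over good $n$, $\hat\ell_\iota\to\ell_\iota$ locally uniformly and $\hat\ell_\iota'\to\ell_\iota'$ locally in $L^1$. Moreover, $\int\hat\psi f_0=o_P(\delta)$.*

*Proof.* The first claim follows from Lemma 5.3, since $1/a\to0$ and $a\varrho\to0$. Drop the index $\iota$, and let $\bar f=f*aH(a\,\cdot)$ and $g=\hat f'/\hat f$. As $f'$ is integrable, $f$ is bounded, $\bar f\to f$ uniformly and $\bar f'\to f'$ in $L^1$. Hence $\bar f'/\bar f\to\ell'$ locally in $L^1$.

The ratio $\bar f'(x)/\bar f(x)$ is the average of $\ell'(z)$ with weights $H(a(x-z))f(z)$. The first factor of the weight decreases in $|z-x|$. By Chebyshev's association inequality, the corresponding average of $|z-x|$ is at most $\int|z-x|f(z)\,dz\le1+|x|$. Thus
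$$
|\bar f'(x)/\bar f(x)|\le C(1+|x|).
$$

Since $|H'|\le H$ and $|H''|\le H$, one has $|g|\le a$ and $|g'|\le2a^2$. In particular $|g(x)|\le|x|$ for $|x|\ge a$. Integration by parts and Lemma 5.3 give
$$
\sup|\hat f-\bar f|=O_P(a^2\varrho),\qquad\sup|\hat f'-\bar f'|=O_P(a^3\varrho).
$$
For $|x|\le a$ one has $\bar f(x)\ge ce^{-3a^2}$, because $H(x)\ge e^{-|x|}/4$ and $\int_{-2}^2f\ge3/4$. By (5.3), $\sup_{|x|\le a}|g-\bar f'/\bar f|=o_P(1)$. This proves the bounds and the convergence for $\log\hat f$.

Because $f_0$ has mean zero and variance one,
$$
\int\hat\psi f_0=\int\big(g(x),1+xg(x)\big)^\top d(F_0-\hat F_0)(x)=O_P(a^2m^{-1/2})=o_P(\delta),
$$
by integration by parts and Lemma 5.3. Also, $\int(g,1+xg)^\top f_0\to\int\psi f_0=0$ in probability. Hence $\hat c_1$ and $\hat c_2$ tend to zero, and the claims carry over to $\hat\ell$. $\square$

For $j\in\mathcal W$ put $\hat Z_j=\exp\sum_{t=1}^n(\hat L_t(j)-\hat L_t(\kappa))$. By Lemma 5.3, there is an integer $R=O(a\delta^{-2})$, $R\to\infty$, such that whp, for all good $n$,
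$$
\{j:|j-\kappa|\le ca\delta^{-2}\}\subset\mathcal W\subset[\kappa-R,\kappa+R],\qquad N<\kappa-2R,\qquad\kappa+2R\le n. \tag{5.8}
$$

**Lemma 5.5.** (a) *Uniformly in $j\in\mathbb Z$, $\ -O_P(1)\langle j\rangle\le\log Z_j\le O_P(1)-c\langle j\rangle$.*

(b) *Uniformly in good $n$ and $j\in\mathcal W$, $\ \log\hat Z_j-\log Z_j=o_P(1)\langle j\rangle$.*

(c) *In case* (ii), *$\log Z_{\kappa+\lfloor x/J\rfloor}$ converges in distribution to $W(x)-|x|/2$, uniformly on compact sets.*

*Proof.* In both cases, (5.1), (5.2) and Lemma 5.4 give
$$
|L_t(j)-L_t(\kappa)|\le C\omega_t(j,\kappa)M_t^2,\qquad|\hat L_t(j)-\hat L_t(\kappa)|\le C\omega_t(j,\kappa)M_t^2, \tag{5.9}
$$
the latter whp for all good $n$. So the series defining $\log Z_j$ converges absolutely under $P_\kappa$ and, by symmetry, under $P_j$. Its partial sums are the finite-horizon log-likelihood ratios, whence $Z_j=dP_j/dP_\kappa$. For $|j-\kappa|\le R$, the terms with $t>\kappa+2R$ contribute $O_P(\rho^R)=o_P(1)$ to both $\log Z_j$ and $\log\hat Z_j$. Below, $\sum^{(j)}$ denotes summation over $j\wedge\kappa\le t<j\vee\kappa$.

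*Fixed breaks.* By Lemma 5.1,
$$
\log Z_j=\sum\nolimits^{(j)}\eta_t+O(\tilde M_j+\tilde M_\kappa).
$$
For $j<\kappa$, $\eta_t$ is the logarithm of the ratio of the stationary post-break conditional density to the pre-break one, evaluated along $Y^0$. For $j>\kappa$, it is the logarithm of the reciprocal ratio, evaluated along $Y^A$. Both sequences are stationary, ergodic and integrable.

Their means are negative expected Kullback–Leibler divergences, which vanish only if the two conditional densities agree almost surely. Comparing conditional means, variances and standardized densities, such agreement would imply $(\xi_A,f_A)=(\xi_0,f_0)$. The means are therefore negative, and the ergodic theorem and Lemma 5.2(c) prove (a). Applied for each fixed $m$, this argument also shows that $\sum_jZ_j<\infty$ almost surely in case (ii).

By Lemmas 5.1, 5.3 and 5.4, there are deterministic functions $e_m(x)\le Cx^2$ on $[1,\infty)$, tending to zero pointwise, such that whp
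$$
|\hat L_t(j)-L_t(j)|\le e_m(M_t)
$$
for all good $n$, all $j$ and all $N<t\le n$. Take the geometric mean of this bound and (5.9). The $t$-th term of $\log\hat Z_j-\log Z_j$ is then at most $C\omega_t(j,\kappa)^{1/2}M_te_m(M_t)^{1/2}$ in absolute value. Lemma 5.2(b) and dominated convergence prove (b).

*Small breaks, basic estimates.* Write $z_t(j,\zeta^*)=e^vz_t+u$, where $w_t(j)=(u,v)^\top$ is given by
$$
u=\frac{y_t(\kappa,\zeta^*)-y_t(j,\zeta^*)}{s_t(j,\zeta^*)},\qquad v=\log\frac{s_t(\kappa,\zeta^*)}{s_t(j,\zeta^*)}.
$$
This vector is $\mathcal F_{t-1}$-measurable, $w_t(\kappa)=0$ and $|v|\le C\delta$. By the remark following (5.2),
$$
|w_t(i)-w_t(j)|\le C\delta\,\omega_t(i,j)M_{t-1}. \tag{5.10}
$$
Let $Q_t$ be $Q_t(\xi_0)$ evaluated along $Y^0$. Taylor's formula and Lemma 5.1 give
$$
\begin{aligned}
w_t(j)={}&\operatorname{sgn}(j-\kappa)\,1\{j\wedge\kappa\le t<j\vee\kappa\}\,Q_t^\top\boldsymbol\delta\\
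&+O(\delta M_{t-1})\big(\delta\omega_t(j,\kappa)+\rho^{t-j}1\{t\ge j\}+\rho^{t-\kappa}1\{t\ge\kappa\}\big).
\end{aligned}\tag{5.11}
$$

Let $z$ have density $f$, and let $h$ be locally absolutely continuous with $|h'(x)|\le C(1+|x|)$. For $x\ge1$, define
$$
\lambda_h(z,w)=h(e^vz+u)-h(z),\qquad\bar\lambda_h(w)=E\lambda_h(z,w),
$$
$$
e_h(x)=\sup_{|u|\le x,\,|v|\le1}\|h'(e^vz+u)\|_\nu\le Cx.
$$
Then $\nabla\bar\lambda_h(w)=E[h'(e^vz+u)(1,e^vz)^\top]$ and
$$
\nabla^2\bar\lambda_h(w)=-E\left[h'(e^vz+u)\begin{pmatrix}e^{-v}\psi_1(z)&\psi_2(z)\\\psi_2(z)&e^vz\psi_2(z)\end{pmatrix}\right].
$$
For smooth, compactly supported $h'$, the last formula follows by integration by parts. The general case follows by approximation, since Hölder's inequality and $\nu>4$ bound the right side by $Ce_h(x)$. The same approximation shows that $w\mapsto h'(e^vz+u)$ is continuous in $L^\nu$, so the Hessian is continuous. For $w,\tilde w\in[-x,x]\times[-1,1]$ one obtains
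$$
\|\lambda_h(z,w)-\lambda_h(z,\tilde w)\|_r\le C|w-\tilde w|\,e_h(x), \tag{5.12}
$$
$$
|\bar\lambda_h(w)-w^\top\nabla\bar\lambda_h(0)|\le C|w|^2\min(1,e_h(x)). \tag{5.13}
$$
For the bound $C|w|^2$ in (5.13), use the Hessian if $|u|\le1$, and use $|\nabla\bar\lambda_h(w)|\le C(1+|u|)$ otherwise.

Put
$$
V_j(h)=\sum_t\big[\lambda_h(z_t,w_t(j))-\bar\lambda_h(w_t(j))\big].
$$
The summands are martingale differences. The inequalities of Burkholder and Minkowski, with (5.10) and (5.12), yield
$$
\|V_i(h)-V_j(h)\|_r\le C\delta\,|i-j|^{1/2}\,\|M_0e_h(M_0)\|_r. \tag{5.14}
$$

*Small breaks, parts (a) and (c).* With $\mathcal D(w)=-v-\bar\lambda_\ell(w)$,
$$
\log Z_j=V_j(\ell)-\sum_t\mathcal D(w_t(j)).
$$
At zero, $\mathcal D$ has gradient $0$ and Hessian $\mathcal I$. Together with (5.13), this gives $|\mathcal D(w)-\frac12w^\top\mathcal Iw|\le|w|^2\epsilon(|w|)$ for a bounded nondecreasing function $\epsilon$ with $\epsilon(0+)=0$. By (5.10) and Lemma 5.2(b), these remainders sum to $o_P(1)\langle j\rangle$. Inserting (5.11) produces the further error
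$$
O_P(\delta^3)|j-\kappa|+O(\delta^2)(\tilde M_j+\tilde M_\kappa)=o_P(1)\langle j\rangle .
$$
The ergodic theorem for $Q_t\mathcal IQ_t^\top$ now gives
$$
\log Z_j=V_j(\ell)-\tfrac12J|j-\kappa|+o_P(1)\langle j\rangle. \tag{5.15}
$$
Here $c\delta^2\le J\le C\delta^2$ by Lemma 5.1(a). Part (a) follows from (5.14) and Lemma 5.2(a), with $x_0$ a large multiple of $\delta^{-2}$.

The $L^\nu$-continuity noted above shows that $\|\lambda_\ell(z,w)+v-w^\top\psi(z)\|_2/|w|$ tends to zero as $w\to0$. This ratio is also at most $C(1+|w|)$. By (5.10), (5.11) and dominated convergence,
$$
V_j(\ell)-\operatorname{sgn}(j-\kappa)\sum\nolimits^{(j)}\boldsymbol\delta^\top Q_t\psi(z_t)\to0\quad\text{in }L^2
$$
whenever $\langle j\rangle=O(1)$. The $Q_t\psi(z_t)$ are stationary ergodic martingale differences with covariance matrix $\mathcal J$. The invariance principle for such sequences (Billingsley [5, Theorem 18.3]) shows that the finite-dimensional distributions of $V_{\kappa+\lfloor x/J\rfloor}(\ell)$ converge to those of $W$. Tightness follows from (5.14) and Kolmogorov's criterion, because $r>2$. With (5.15), this proves (c).

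*Small breaks, part (b).* Consider first the error due to $\hat\ell$. The function $h=\hat\ell-\ell$ is $\mathcal F_N$-measurable, and $\nabla\bar\lambda_h(0)=\int\hat\psi f$. Recall that $f$ is bounded and has a finite $\nu$-th moment. The proof of Lemma 5.4 therefore provides an event in $\mathcal F_N$, of probability tending to one, on which
$$
|h'(x)|\le C(1+|x|),\qquad|\hat\ell''|\le Ca^2,\qquad|\nabla\bar\lambda_h(0)|\le o(1)\delta,\qquad e_h\le e_m .
$$
Here the $e_m(x)\le Cx$ are deterministic and tend to zero pointwise. The remaining argument takes place on this event.

For $j>N$, only times $t>N$ enter $V_j(h)$. So (5.14) remains valid with $e_m$ in place of $e_h$, and $\|M_0e_m(M_0)\|_r\to0$ by dominated convergence. Lemma 5.2(a) gives $V_j(h)=o_P(1)\langle j\rangle$. By (5.13) and Lemma 5.2(b),
$$
\sum_t|\bar\lambda_h(w_t(j))|\le C\delta^2\sum_t\omega_t(j,\kappa)M_{t-1}^2\big[o(1)+\min(1,e_m(M_{t-1}))\big]=o_P(1)\langle j\rangle.
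$$
Define
$$
\Lambda_j(\zeta)=\sum_{|t-\kappa|\le2R}\big[\hat\ell(z_t(j,\zeta))-\log s_t(j,\zeta)\big].
$$
The terms with $t>\kappa+2R$ are negligible as before, and the initial values have an effect of order $O_P(\rho^N)$. Hence, for $j\in\mathcal W$,
$$
\begin{aligned}
\Lambda_j(\zeta^*)-\Lambda_\kappa(\zeta^*)&=\log Z_j+o_P(1)\langle j\rangle,\\
\Lambda_j(\hat\zeta)-\Lambda_\kappa(\hat\zeta)&=\log\hat Z_j+o_P(1).
\end{aligned}\tag{5.16}
$$

It remains to compare $\hat\zeta$ with $\zeta^*$. The second derivatives in $\zeta$ of the $t$-th summand of $\Lambda_j$ are at most $Ca^2M_t^2$. So $\nabla^2\Lambda_j=O_P(a^2R)$ uniformly near $\zeta^*$. The gradient is
$$
\nabla\Lambda_j(\zeta^*)=-\sum_{|t-\kappa|\le2R}Q_{t,j}\,\hat\psi(z_t(j,\zeta^*)),\qquad Q_{t,j}=\frac{(\nabla_\zeta y_t,\nabla_\zeta s_t)}{s_t}(j,\zeta^*).
$$
The first column of $Q_{t,j}$ is $O(M_{t-1})$, the second is bounded, and $|z_t(j,\zeta^*)-z_t|\le C\delta M_t$. Replacing $\hat\psi(z_t(j,\zeta^*))$ by $\hat\psi(z_t)-\int\hat\psi f$ therefore changes the sum by $O_P(a^2\delta R)$.

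The resulting sum of martingale differences has $L^r$-norm $O(\sqrt R)$ at $j=\kappa$. By (5.2), its increment between $i$ and $j$ has $L^r$-norm $O(|i-j|^{1/2})$. Lemma 5.2(a) with $x_0=R$ shows that it is $O_P(\sqrt R)$ uniformly for $|j-\kappa|\le R$. Hence $\nabla\Lambda_j(\zeta^*)=O_P(a^3/\delta)$. Lemma 5.3 and (5.3) now give, uniformly over good $n$ and $|j-\kappa|\le R$,
$$
\Lambda_j(\hat\zeta)-\Lambda_j(\zeta^*)=O_P(a^3\varrho+a^3\varrho^2)=o_P(1).
$$
With (5.16), this proves (b). $\square$

**Proof of Theorem 3.1.** Put $\hat Z_j=0$ for $j\notin\mathcal W$. For such $j$, $\langle j\rangle\ge ca\to\infty$ by (5.8). Lemma 5.5(a, b) thus gives, for some $c>0$ and uniformly over good $n$ and all $j$,
$$
Z_j=O_P(1)e^{-c\langle j\rangle},\qquad|\hat Z_j-Z_j|=o_P(1)e^{-c\langle j\rangle}.
$$
Hence $\delta^2\sum_j|\hat Z_j-Z_j|=o_P(1)$. By the lower bound in Lemma 5.5(a), applied for $|j-\kappa|\le\delta^{-2}$, the variable $\delta^2\sum_jZ_j$ is bounded away from zero in probability. Normalization yields
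$$
\Pi(j)=O_P(\delta^2)e^{-c\langle j\rangle},\qquad|\hat\Pi_n(j)-\Pi(j)|=o_P(\delta^2)e^{-c\langle j\rangle}, \tag{5.17}
$$
uniformly over good $n$. Both assertions now follow from Lemma 5.3(a). $\square$

**Proof of Theorem 3.2.** (a) Let $\mathcal B_\kappa=\{|T-\kappa|\le d\}$. At most $2d+1$ of these events occur together, so $\sum_\kappa P_\infty(\mathcal B_\kappa)\le2d+1$. Hence
$$
\mathcal E_m=\big\{\kappa:P_\infty(\mathcal B_\kappa)>\exp(-\log^{(1+\vartheta)/2}S)\big\}
$$
satisfies the stated bound.

The event $\mathcal B_\kappa$ is determined by the randomization and the observations up to time $\kappa+d$. On these data, the Kullback–Leibler divergence of $P_\kappa$ from $P_\infty$ is at most $C(d+1)\delta^2\le C\log^\vartheta S$. This follows from (5.9) in case (i), and from $\mathcal D(w)\le C|w|^2$ and (5.10) in case (ii). The data processing inequality gives
$$
P_\kappa(\mathcal B_\kappa)\log\frac1{P_\infty(\mathcal B_\kappa)}\le C\log^\vartheta S+\log2.
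$$
Therefore $P_\kappa(\mathcal B_\kappa)\le C\log^{-(1-\vartheta)/2}S\to0$ for $\kappa\notin\mathcal E_m$.

(b) On $\mathcal A\setminus\mathcal B_\kappa$ one has $\kappa+d<T<\infty$, so Theorem 3.1(a) applies.

(c) Replace all pairs of innovations before time $\kappa-d$ by independent copies, and mark the resulting quantities with a circle. Then $\Pi^\circ$ has the law of $\Pi$ and is independent of $\mathcal F_{\kappa-d-1}$. By the coefficient bounds in the proof of Lemma 5.1, the replacement changes $z_t(j,\zeta^*)$ by at most $C\rho^{t-\kappa+d}(M_t+M_t^\circ)$ for $t\ge\kappa-d$. Hence
$$
\sup_{j\ge\kappa-d/2}|\log Z_j-\log Z_j^\circ|=O_P(\rho^{d/2}).
$$
For the remaining $j$ one has $\langle j\rangle\ge d\delta^2/2\to\infty$. As in the proof of Theorem 3.1, it follows that $\|\Pi-\Pi^\circ\|_*=o_P(1)$.

The event $\{T\ge\kappa-d\}$ is independent of $\Pi^\circ$. By regularity and (3.2), it differs from $\mathcal A$ by an event of probability $o(1)$. Its own probability is bounded away from zero, since $P_\kappa(T\ge\kappa)=P_\infty(T\ge\kappa)$. So the conditional law of $\Pi^\circ$ given $\mathcal A$ is within total variation distance $o(1)$ of the law of $\Pi$. Together with (b), this gives the coupling. $\square$

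### 5.3. Proofs of the results in Section 3.3

**Proof of Theorem 3.3.** Under $\bar P$, given the whole series, the randomization and $\mathcal A$, the date $\kappa$ has the distribution
$$
\Pi^*=\Pi\big(\cdot\mid\mathcal K\cap(-\infty,T]\big).
$$
The risk of any oracle rule $u$, and also that of $\hat u$, thus has the form $\bar E[\sum_j\mathcal L_m(u,j)\Pi^*(j);\mathcal A]$. By the definition of $\hat u$, its excess risk is at most
$$
2\bar E\Big[\sum_j|\hat\Pi_T(j)-\Pi^*(j)|;\,\mathcal A\Big],
$$
where the sum is read as $2$ if there is no report.

All but $o(m)$ points $\kappa\in\mathcal K$ lie outside $\mathcal E_m$ and at distance more than $d$ from the ends of $\mathcal K$. For these points, the set $\mathcal K\cap(-\infty,T]$ contains $[\kappa-d,\kappa+d]$ on $\mathcal A\setminus\mathcal B_\kappa$. By (5.17), its $\Pi$-mass then tends to one. Theorem 3.2(b) holds along every sequence of such points, and hence uniformly over them. The displayed expectation therefore tends to zero. $\square$

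The remaining two theorems use an invariance identity familiar from location models. For every non-negative measurable functional $\Phi$,
$$
E_\kappa\Phi\big(\Pi(\kappa+\cdot)\big)=E_\kappa\sum_j\Pi(j)\,\Phi\big(\Pi(j+\cdot)\big). \tag{5.18}
$$
Indeed, $\Pi(j)=Z_j\Pi(\kappa)$, so the $j$-th term on the right equals $E_j[\Pi(\kappa)\Phi(\Pi(j+\cdot))]$. A time shift turns this into $E_\kappa[\Pi(2\kappa-j)\Phi(\Pi(\kappa+\cdot))]$, and summation over $j$ gives (5.18).

**Proof of Theorem 3.4.** For $x\in(0,1)$, the $\Pi$-mass of $\{j:\sum_{i\le j}\Pi(i)\le x\}$ is at most $x$. By (5.18),
$$
P_\kappa\Big(\sum_{i\le\kappa}\Pi(i)\le x\Big)\le x,
$$
and the same holds for the upper tail. Suppose that $\sum_j|\hat\Pi_n(j)-\Pi(j)|\le\epsilon$ and $\kappa\notin I_n$. Then one of the two tails of $\Pi$ at $\kappa$ is at most $\beta/2+\epsilon$. This event does not depend on $n$, and its probability is at most $\beta+2\epsilon$.

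Part (b) follows from Theorem 3.1(b), because $I_n$ contains $\kappa$ at all times $n\ge\kappa$ without a report. The coverage statement in (a) follows from Theorem 3.2(c), and the length statement from the same theorem and (5.17). $\square$

**Proof of Theorem 3.5.** (a) By Lemma 5.4, whp $|\hat\psi\hat\psi^\top|\le C(1+x^4)$, and this function has Lipschitz constant $O(a^2)$ on each compact set. Its tails are negligible under both $F_0$ and $\hat F_0$, because $\int|x|^\nu d\hat F_0=O_P(1)$. On compact sets, Lemma 5.3 allows $\hat F_0$ to be replaced by $F_0$. Thus $\int\hat\psi\hat\psi^\top d\hat F_0\to\mathcal I$ in probability. By Lemma 5.1, the ergodic theorem and $|\hat\zeta-\zeta^*|=o_P(\delta)$, it follows that $\hat J/J\to1$ uniformly over good $n$.

Lemma 5.5(a, c) shows that $J^{-1}\Pi(\kappa+\lfloor x/J\rfloor)$ converges in distribution to $\pi(x)$ in the supremum norm with weight $(1+|x|)^3$. By Theorem 3.2(c), the same is true for $\hat\Pi_T$ conditionally on $\mathcal A$. The limit of the mean follows.

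(b) By Dufresne's identity [10], $\int_0^\infty e^{W(x)-x/2}dx$ has the law of $2/E_1$, where $E_1$ is standard exponential. Hence $1/\pi(0)$ has the law of $2/E_1+2/E_2$, with $E_2$ an independent copy of $E_1$. Conditioning on $E_1=c/2+s$ gives, for $c>0$,
$$
P\big(\pi(0)>c/4\big)=e^{-c}\int_0^\infty\exp\Big(-s-\frac{c^2}{4s}\Big)ds=ce^{-c}K_1(c).
$$
Since $(xK_1)'=-xK_0$, the variable $4\pi(0)$ has the positive density $xe^{-x}(K_0(x)+K_1(x))$. This shows that $c_\beta$ is unique and proves the coverage statement.

Almost surely, all sets $\{x:\pi(x)=y\}$, $y>0$, have Lebesgue measure zero, because Brownian motion with drift has an absolutely continuous occupation measure. Let $\mathcal C^*=\{j:\Pi(j)>c_\beta J/4\}$. By the convergence established in (a), the bounded variables $\operatorname{size}(\mathcal C_T)$, given $\mathcal A$, and $J|\mathcal C^*|$ have the same limit law. By (5.18) and $K_0'=-K_1$,
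$$
\begin{aligned}
E_\kappa\big[J|\mathcal C^*|\big]&=E_\kappa\Big[\frac J{\Pi(\kappa)};\ \Pi(\kappa)>\frac{c_\beta J}4\Big]\\
&\to\int_{c_\beta}^\infty4e^{-x}\big(K_0(x)+K_1(x)\big)\,dx=4e^{-c_\beta}K_0(c_\beta).
\end{aligned}
$$

(c) Apply Theorem 3.3 with
$$
\mathcal L_m(\mathcal C,j)=\frac12\Big[1\{j\notin\mathcal C\}+\frac{c_\beta}4\operatorname{size}(\mathcal C)\Big].
$$
Sets with $J|\mathcal C|\ge4/c_\beta$ do no better than the empty set. A minimizer of the $\hat\Pi_T$-expected loss is therefore $\{j:\hat\Pi_T(j)>c_\beta J/4\}$. This set has the limits found in (b), uniformly over $\kappa\in\mathcal K\setminus\mathcal E_m$. Since $\bar P(\mathcal A)$ is bounded away from zero, every set-valued oracle rule satisfies
$$
\bar P(\kappa\notin\mathcal C\mid\mathcal A)+\frac{c_\beta}4\bar E[\operatorname{size}(\mathcal C)\mid\mathcal A]\ge\beta+c_\beta e^{-c_\beta}K_0(c_\beta)-o(1).
$$
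The first term on the left is at most $\beta+o(1)$, and the assertion follows. $\square$

### 5.4. Proof of the result in Section 4.1

**Proof of Proposition 4.1.** Lemma 5.1 gives, for $i=1,2$,
$$
\hat\varepsilon_t^{\,i}=(\sigma_0z_t^0)^i+O_P(1)\big(m^{-1/2}+\rho^t+\delta1\{t\ge\kappa\}\big)M_t^2.
$$
By Lemma 5.2(b), uniformly in $k$,
$$
\hat D(m,k)=\sigma_0^i\sum_{t=m+1}^{m+k}\big[(z_t^0)^i-E(z_t^0)^i\big]+O_P(1)\Big(\frac k{\sqrt m}+\delta(k-k^*+1)_+\Big).
$$
Put $\bar k=k^*+d=o(m)$. Since $g_\gamma(m,k)\ge m^{1/2-\gamma}k^\gamma$, the Hájek–Rényi inequality yields
$$
\max_{k\le\bar k}\frac{|\hat D(m,k)|}{g_\gamma(m,k)}=O_P\Big(\Big(\frac{\bar k}m\Big)^{1/2-\gamma}+\delta d^{1-\gamma}m^{\gamma-1/2}\Big).
$$
The last term is $O(S^{\gamma-1/2}\log S)$, so the maximum is $o_P(1)$. Because $g_\gamma(m,k)$ increases in $k$, the corresponding maximum for Page's detector is at most twice as large. Hence $P_\kappa(T\le\kappa+d)\to0$ for all four schemes. $\square$
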